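\documentclass[onecolumn, 11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\title{Outage-Optimal Transmission over MISO Block-Fading Channels: Where Telatar's Conjecture Holds and Where It Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}
\maketitle

\begin{abstract}
A transmitter without channel state information (CSI) must choose its input covariance from the fading statistics alone. Telatar conjectured that the outage probability is then minimized by equal power on a subset of the antennas. For the multiple-input single-output (MISO) channel, this is known to be true when a codeword sees a single fading state. In this paper, we settle the question for codewords that span $L\ge 2$ independent fading blocks with a common power allocation, under Rayleigh or Nakagami-$m$ fading with $m\ge1$. We show that, at every rate, an optimal allocation puts equal power on some antennas and a smaller power on at most one more. With $P$ denoting the signal-to-noise ratio (SNR), equal power on all antennas is the unique optimum at all rates up to $\ln(1+P)$, and a single antenna is optimal at all rates from $\ln(1+P+P/m)$ on. Consequently, the conjectured form holds at every outage level up to $1/2$, for all SNRs and all numbers of antennas and blocks. Between the two rates it can fail. At every SNR, there are intervals of rates at which a partially powered antenna is strictly necessary for large $L$. Such failures also occur at outage levels arbitrarily close to any given value above $1/2$, so the level $1/2$ is sharp.
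\end{abstract}

\section{Introduction}\label{Sec:Intro}
In a delay-limited wireless link, a codeword experiences only a finite number $L$ of fading states. Frequency hopping, coding across well-separated subbands, and incremental-redundancy retransmission are commonly described in this way \cite{Ozarow}--\cite{Caire}. The relevant measure of reliability is the outage probability, i.e., the probability that the mutual information averaged over the $L$ blocks falls below the code rate.

With several transmit antennas and no channel state information (CSI) at the transmitter, the input covariance controls how strongly the received power fluctuates. Spreading power over all antennas makes the channel steady, which helps when the rate is easy to support. Concentrating power makes the channel fluctuate, which helps when only a favorable realization can support the rate. For independent and identically distributed (i.i.d.) Rayleigh fading and $L=1$, Telatar \cite{Telatar} conjectured that the best compromise is always equal power on some antennas and none on the others.

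For the multiple-input single-output (MISO) channel with $L=1$, the problem is well understood. Jorswieck and Boche \cite{Jorswieck} identified ranges of rates in which all antennas, or only one, should be used; see also Katz and Shamai \cite{Katz}. Abbe, Huang and Telatar \cite{Abbe} proved the conjecture at every rate, and theirs is the work closest to ours. These results concern the distribution function of a weighted sum of independent exponential variables. Extremal problems for such sums were studied earlier by Bock \emph{et al.} \cite{Bock} and by Sz\'ekely and Bakirov \cite{Szekely}, who obtained extremizers with at most two distinct nonzero weights for Gaussian quadratic forms.

For $L\ge2$, the outage event involves a sum of logarithms of such weighted sums, and the above results no longer apply. Equal power on all antennas is known to maximize the ergodic rate \cite{Telatar} and to attain the optimal outage exponent at high signal-to-noise ratio (SNR) \cite{Zheng}. To the best of our knowledge, it has remained open whether the conjectured form is optimal at finite $L\ge2$ and finite SNR. In this paper, we answer this question. Our contributions are the following.

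\begin{itemize}
\item We determine the form of the optimum at all rates. Every optimal power allocation is a permutation of $(a,\ldots,a,b,0,\ldots,0)$ with $0\le b<a$. The nonconvex outage minimization thus reduces to a one-dimensional search.

\item We give two rate thresholds that depend on neither the number of antennas nor the number of blocks. Below the first, all antennas should carry equal power. Above the second, only one should be used. In particular, the conjectured form holds whenever the minimum outage probability is at most $1/2$.

\item We show that the partially powered antenna cannot be dispensed with. In contrast to the case $L=1$, the conjectured form fails at every SNR for suitable rates and large $L$. It also fails at outage levels approaching any prescribed value above $1/2$.
\end{itemize}

The proofs rest on one fact: the marginal value of power on an antenna is a strictly quasi-concave function of the power that the antenna already carries. We obtain the marginal value from the size-biasing identity for gamma variables, as is done for $L=1$ in \cite{Abbe}--\cite{Szekely}. Its quasi-concavity follows from a log-concavity property of the per-block mutual information, together with Ibragimov's theorem \cite{Ibragimov} and the sign-change method of Karlin and Novikoff \cite{Karlin}.

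Section \ref{Sec:Model} formulates the problem. Section \ref{Sec:Optimal} characterizes the optimal allocation, and Section \ref{Sec:Failure} presents the counterexamples. Section \ref{Sec:Conclusion} states what remains open. The proofs are collected in the appendices.

\emph{Notations:} Vectors and matrices appear in bold, and $(\cdot)^H$ is the conjugate transpose. We write $\mathcal{CN}(\mathbf 0,\mathbf I)$ for the standard circularly symmetric complex Gaussian law and $\E[\cdot]$ for expectation. Rates are in nats. A function on an interval is \emph{unimodal} if it is first nondecreasing and then nonincreasing. The symbols $E$ and $E'$ denote unit-mean exponential variables that are independent of each other and of all other variables.

\section{System Model}\label{Sec:Model}
We consider a transmitter with $N\ge2$ antennas and a single-antenna receiver. Each codeword spans $L\ge2$ blocks of equal length. In block $l$, the received symbol is
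\begin{equation}
y=\mathbf h_l^H\mathbf x+z,\qquad z\sim\mathcal{CN}(0,1),
\end{equation}
where $\mathbf h_1,\ldots,\mathbf h_L\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent and known only to the receiver.

\subsection{Outage Probability}
The input is Gaussian with covariance $\mathbf V_l\,\mathrm{diag}(\p)\mathbf V_l^H$, where $\p=(p_1,\ldots,p_N)$ satisfies $p_i\ge0$ and $\sum_ip_i\le P$. The unitary matrices $\mathbf V_l$ are independent of the channel and may be fixed or random. The allocation $\p$ is the same in all blocks. By unitary invariance, the received SNRs are i.i.d. over the blocks and can be written as
\begin{equation}\label{Eq_S}
S_l=\sum_{i=1}^Np_iG_{i,l},
\end{equation}
with i.i.d. unit-mean exponential gains $G_{i,l}$.

More generally, we let the $G_{i,l}$ in (\ref{Eq_S}) be i.i.d. gamma variables with mean $1$ and real shape parameter $m\ge1$. This describes independent inputs sent over Nakagami-$m$ links, and $m=1$ is the Rayleigh case. The block index is dropped when only one block is involved.

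For a rate $R>0$, the success probability is
\begin{equation}\label{Eq_J}
J(\p)=\Pr\left(\sum_{l=1}^L\ln(1+S_l)\ge LR\right),
\end{equation}
and the outage probability is $1-J(\p)$. We call $\p$ \emph{optimal} if it maximizes $J$ under the power constraint. An optimum exists because $J$ is continuous on the compact feasible set.

\subsection{Reference Schemes: Equal Power Allocation}
For $1\le n\le N$, let
\begin{equation}
\uu_n=(\underbrace{P/n,\ldots,P/n}_{n},0,\ldots,0).
\end{equation}
Thus $\uu_N$ is isotropic transmission and $\uu_1$ uses a single antenna or beam. We say that \emph{Telatar's form holds} for given parameters if some $\uu_n$ is optimal. For $m=1$ and a single block, it always holds \cite{Abbe}.

\section{Optimal Power Allocation in Block-Fading MISO Channel}\label{Sec:Optimal}
We first study the gradient of $J$, and then use it to characterize the optimum.

\subsection{Marginal Value of Power}
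The starting point is a property of the mutual information in one block.

\begin{proposition}\label{Prop_LC}
For every $\p\ne\mathbf 0$, the density of $\ln(1+S)$ is log-concave and is positive on $(0,\infty)$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{App_LC}.
\end{IEEEproof}

Let $w$ be the density of $\sum_{l=2}^L\ln(1+S_l)$. Convolution preserves log-concavity \cite{Prekopa}, so $w$ is log-concave, bounded, and positive on $(0,\infty)$. With $s_0=e^{LR}-1$, define
\begin{equation}\label{Eq_k}
k(s)=\frac{w\big(LR-\ln(1+s)\big)}{1+s},\qquad 0\le s<s_0,
\end{equation}
and $k(s)=0$ otherwise. This is the derivative of the conditional success probability given $S_1=s$. For $x\ge0$, define
\begin{equation}\label{Eq_g}
g(x;\p)=\E\left[k\left(S+\frac{x}{m}E\right)\right].
\end{equation}
Both $k$ and $S$ depend on $\p$. We write $g(x)$ when $\p$ is clear.

\begin{proposition}\label{Prop_Grad}
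The function $g(x;\p)$ is positive and jointly continuous for $x\ge0$ and $\p\ne\mathbf 0$. Moreover, $J$ is continuously differentiable for $\p\neq\mathbf 0$, with
\begin{equation}\label{Eq_Grad}
\frac{\partial J}{\partial p_i}=L\,\E[G_ik(S)]=L\,g(p_i;\p),
\end{equation}
where the derivative is one-sided if $p_i=0$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{App_Grad}.
\end{IEEEproof}

All $N$ partial derivatives are therefore values of a single function of one variable. The next result describes the shape of that function.

\begin{proposition}\label{Prop_QC}
For every $\p\neq\mathbf 0$ and all $0\le x_1<x_2<x_3$,
\begin{equation}\label{Eq_QC}
g(x_2)>\min\{g(x_1),g(x_3)\}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{App_QC}.
\end{IEEEproof}

\subsection{Structure of the Optimum at All Rates}
Since $g>0$, an optimal $\p$ satisfies $\sum_ip_i=P$. Moving power from one antenna to another cannot increase $J$. Hence there is a $\lambda>0$ such that
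\begin{equation}\label{Eq_KKT}
g(p_i)=\lambda\ \ \text{if } p_i>0,\qquad g(0)\le\lambda\ \ \text{if some } p_i=0.
\end{equation}
By Proposition \ref{Prop_QC}, the equation $g(x)=\lambda$ has at most two solutions. If there are two, we show that the smaller can be used by only one antenna. This gives the following theorem.

\begin{theorem}\label{Thm_Structure}
For all $N,L\ge2$, $m\ge1$ and $P,R>0$, every optimal allocation is a permutation of
\begin{equation}\label{Eq_Structure}
(\underbrace{a,\ldots,a}_{n},b,0,\ldots,0),\qquad 0\le b<a,\quad na+b=P,
\end{equation}
for some $1\le n\le N$. When $n=N$, we have $b=0$ and that entry is omitted.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App_Structure}.
\end{IEEEproof}

\begin{remark}
The allocations (\ref{Eq_Structure}) form the polygonal path through $\uu_N,\uu_{N-1},\ldots,\uu_1$. This path is parametrized by $a\in[P/N,P]$. Telatar's form asserts that an optimum lies at one of its vertices.
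\end{remark}

\subsection{Low-Rate and High-Rate Regimes}
We next locate the optimum on this path. Given that the $L$ blocks together supply exactly $LR$ nats, each supplies $R$ nats on average. Combining this observation with (\ref{Eq_KKT}) yields thresholds that do not involve $L$.

\begin{theorem}\label{Thm_Thresholds}
Let $N,L\ge2$, $m\ge1$ and $P,R>0$.
\begin{enumerate}
\item If $R\le\ln(1+P)$, then $\uu_N$ is the unique optimal allocation.
\item If an optimal allocation (\ref{Eq_Structure}) has at least two positive entries, then
\begin{equation}\label{Eq_Upper}
R<\ln\left(1+P+\frac am\right)\le\ln\left(1+P+\frac P{mn}\right).
\end{equation}
In particular, if $R\ge\ln(1+P+P/m)$, then $\uu_1$ is the unique optimum up to permutation.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App_Thresholds}.
\end{IEEEproof}

\begin{remark}
The threshold $\ln(1+P)$ is the largest one valid for all $N$. Indeed, at any higher rate, (\ref{Eq_Upper}) excludes $\uu_N$ once $N$ is large enough.
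\end{remark}

Systems are usually specified by a target outage probability. The first part of Theorem \ref{Thm_Thresholds} covers every target up to $1/2$.

\begin{corollary}\label{Cor_Half}
If some feasible allocation has outage probability at most $1/2$, then $\uu_N$ is the unique optimal allocation.
\end{corollary}
\begin{IEEEproof}
It suffices to show that the hypothesis forces $R<\ln(1+P)$. Suppose that $R\ge\ln(1+P)$. The minimum outage probability is nondecreasing in the rate. By Theorem \ref{Thm_Thresholds}, it is therefore at least the outage probability of $\uu_N$ at rate $\ln(1+P)$. By concavity of the logarithm, the latter is at least $\Pr(L^{-1}\sum_lS_l<P)$. Under $\uu_N$, the variable $L^{-1}\sum_lS_l$ is gamma distributed with mean $P$. The median of a gamma law is strictly below its mean \cite{Chen}, so this probability exceeds $1/2$, a contradiction.
\end{IEEEproof}

\begin{remark}
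Corollary \ref{Cor_Half} also applies to multicasting to receivers with independent channels, which may differ in path loss, in $m$, and in $L$. The probability that all of them decode is a product of terms of the form (\ref{Eq_J}). If some allocation makes this product at least $1/2$, then each factor is at least $1/2$. Hence $\uu_N$ uniquely maximizes every factor, and also the product.
\end{remark}

\section{Suboptimality of Equal Power Allocation}\label{Sec:Failure}
By Theorem \ref{Thm_Thresholds}, Telatar's form can fail only when $\ln(1+P)<R<\ln(1+P+P/m)$. In this section, we show that it does fail in this range.

\subsection{Fixed SNR}
For $\sum_ip_i=P$, define
\begin{equation}\label{Eq_rho}
\rho(\p)=\frac{\E[(1+S)\ln(1+S)]}{1+P},\qquad R_n=\rho(\uu_n).
\end{equation}

\begin{theorem}\label{Thm_FixedSNR}
Fix $N\ge2$, $m\ge1$ and $P>0$. Then $R_1>R_2>\cdots>R_N$. Let $1\le n<N$ and $R_{n+1}<R<R_n$. For all sufficiently large $L$, every optimal allocation has the form (\ref{Eq_Structure}) with this $n$ and with $0<b<a$. Moreover, $\max_jJ(\uu_j)/\max_{\p}J(\p)$ tends to zero exponentially in $L$.
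\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App_FixedSNR}.
\end{IEEEproof}

Every edge of the path in Theorem \ref{Thm_Structure} is thus needed, at every SNR. For example, under Rayleigh fading and as $P\to\infty$, the difference $R_n-\ln P$ tends to $\Psi(n+1)-\ln n$, where $\Psi$ is the digamma function. This limit is about $0.423$ for $n=1$ and $0.230$ for $n=2$.

\subsection{Outage Levels Above One Half}
In Theorem \ref{Thm_FixedSNR}, the outage probability tends to one. If the SNR decreases with $L$, failures occur at any limiting level above $1/2$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{Thm_Level}
Fix $N\ge2$, $m\ge1$ and $\epsilon\in(1/2,1)$. Put $\beta=3/(4m)$ and
\begin{equation}\label{Eq_Scaling}
P=\frac{\Phi^{-1}(\epsilon)}{\sqrt{\beta L}},\qquad R=\ln(1+P)+\frac{\beta P^2}{2}.
\end{equation}
As $L\to\infty$, the minimum outage probability tends to $\epsilon$, while the outage probability of each $\uu_n$ tends to a limit strictly larger than $\epsilon$.
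\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App_Level}.
\end{IEEEproof}

Together with Corollary \ref{Cor_Half}, this shows that, for every $N\ge2$, the value $1/2$ is the largest outage level up to which Telatar's form holds for all $L$ and $P$.

\section{Conclusion}\label{Sec:Conclusion}
We have settled Telatar's question for the MISO channel with $L\ge2$ i.i.d. fading blocks and a common power allocation. Isotropic transmission is uniquely optimal at every outage level up to $1/2$. Above that level, equal power on a subset of the antennas can be strictly suboptimal, and one partially powered antenna always suffices to restore optimality.

Two neighboring problems are not resolved here. Proposition \ref{Prop_QC} uses the fact that each block is described by a scalar SNR, so it does not cover spatial multiplexing to several receive antennas. The proof of Theorem \ref{Thm_Thresholds} uses the symmetry between the blocks, so it does not cover allocations that vary from block to block.

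\appendices

\section{Proof of Proposition \ref{Prop_LC}}\label{App_LC}
Multiplying the density of $G_i$ by its argument raises the shape from $m$ to $m+1$. Hence, for every measurable $h\ge0$,
\begin{equation}\label{App_SB}
\E[G_ih(S)]=\E\left[h\left(S+\frac{p_i}mE\right)\right].
\end{equation}
Let $f$ be the density of $S$. It is a convolution of gamma densities of shape $m\ge1$. It is therefore log-concave, and it is smooth and positive on $(0,\infty)$.

Let $\mathcal A=\{i:p_i>0\}$. For $i\in\mathcal A$, let $f_i$ be the density of $S+p_iE/m$. On $(0,\infty)$,
\begin{equation}\label{App_fi}
f_i(s)=\int_0^\infty e^{-t}f\left(s-\frac{p_i}mt\right)dt,\qquad \frac{p_i}mf_i'=f-f_i.
\end{equation}
Multiplying (\ref{App_SB}) by $p_i$ and summing over $i$ gives $sf(s)=\sum_{i\in\mathcal A}p_if_i(s)$. We differentiate this identity and use (\ref{App_fi}) to obtain
\begin{equation}\label{App_Euler}
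\frac{sf'(s)}{f(s)}=m|\mathcal A|-1-m\sum_{i\in\mathcal A}\frac{f_i(s)}{f(s)}.
\end{equation}
By log-concavity, $f(s-c)/f(s)$ is nondecreasing in $s>0$ for each $c\ge0$. Thus $f_i/f$ is nondecreasing by (\ref{App_fi}), and $sf'(s)/f(s)$ is nonincreasing by (\ref{App_Euler}).

The density of $\ln(1+S)$ is $\varphi(u)=e^uf(e^u-1)$ for $u>0$. With $s=e^u-1$,
\[
(\ln\varphi)'(u)=1+\frac{f'(s)}{f(s)}+\frac{sf'(s)}{f(s)}.
\]
Each term is nonincreasing in $u$, which proves the proposition.

\section{Proof of Proposition \ref{Prop_Grad}}\label{App_Grad}
We temporarily give each block its own nonzero allocation $\p^{(l)}$. Define $w$ from blocks $2,\ldots,L$, and take $S=S_1$ in (\ref{Eq_g}). The success probability is then
\[
\E\big[T(LR-\ln(1+S_1))\big],\qquad T(t)=\int_t^\infty w(u)\,du.
\]
The function $T$ is Lipschitz, and $S_1$ has a density. By dominated convergence, the partial derivative with respect to $p_i^{(1)}$ is $\E[G_{i,1}k(S_1)]$. By (\ref{App_SB}), this equals $g(p_i^{(1)})$.

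To prove continuity, let $f^x$ be the density of $S_1+xE/m$. Substituting $s=e^u-1$ gives
\begin{equation}\label{App_gint}
g(x)=\int_0^{LR}w(LR-u)f^x(e^u-1)\,du>0.
\end{equation}
Fix a point $(x,\p^{(1)},\ldots,\p^{(L)})$ and an index $i$ with $p_i^{(1)}>0$. Near this point, the density of $p_i^{(1)}G_{i,1}$ is uniformly bounded, because $m\ge1$, and it varies continuously in $L^1$. The other summands of $S_1+xE/m$ vary continuously almost surely, and translation is continuous in $L^1$. Hence $f^x$ is locally uniformly bounded and is $L^1$-continuous in the parameters.

The same argument applies to the density of each $S_l$. The $L^1$ distance between densities does not increase under a common transformation of the variables or under convolution. Thus $w$ is also $L^1$-continuous. Marking the quantities at a nearby parameter point by a tilde, we obtain from (\ref{App_gint})
\[
|\tilde g(\tilde x)-g(x)|\le\|\tilde w-w\|_1\|\tilde f^{\tilde x}\|_\infty+\|w\|_\infty\|\tilde f^{\tilde x}-f^x\|_1\longrightarrow0.
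\]

The argument holds for every block, so all partial derivatives are continuous. Setting $\p^{(1)}=\cdots=\p^{(L)}=\p$ and applying the chain rule gives (\ref{Eq_Grad}).

\section{Proof of Proposition \ref{Prop_QC}}\label{App_QC}
By (\ref{Eq_k}), the function $\ln k(e^u-1)=\ln w(LR-u)-u$ is concave on $[0,LR)$. Since $e^u-1$ is increasing in $u$, the function $k$ is unimodal on $\mathbb R$. It is also bounded and compactly supported, so it is a multiple of a unimodal density. Define
\[
\kappa(y)=\E[k(S+y)]=\int k(s)f(s-y)\,ds.
\]
This is the convolution of $k$ with the log-concave density of $-S$. It is continuous, being the convolution of a bounded function with an integrable one. Ibragimov's theorem \cite{Ibragimov} states that the convolution of a unimodal distribution with a log-concave density is unimodal. Hence $\kappa$ is unimodal. In addition, $\kappa(y)=0$ for $y\ge s_0$.

For $x>0$, let $e_x(y)=(m/x)e^{-my/x}$, so that $g(x)=\int_0^\infty\kappa(y)e_x(y)\,dy$. We distinguish two cases.

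\emph{1) $x_1>0$:} Put $\mu=g(x_2)>0$. Then
\begin{equation}\label{App_Zero}
\int_0^\infty(\kappa(y)-\mu)\,e_{x_2}(y)\,dy=0.
\end{equation}
The integrand is negative for $y\ge s_0$, so it is positive somewhere. By unimodality and continuity, $\{y\ge0:\kappa(y)>\mu\}$ is an interval with endpoints $0\le y_1<y_2\le s_0$.

The ratio $e_{x_1}/e_{x_2}$ is a strictly decreasing exponential, and $e_{x_3}/e_{x_2}$ is a strictly increasing one. We can therefore choose $\theta\in(0,1)$ such that
\[
\eta(y)=\frac{\theta e_{x_1}(y)+(1-\theta)e_{x_3}(y)}{e_{x_2}(y)}
\]
satisfies $\eta(y_1)=\eta(y_2)$. Since $\eta$ is strictly convex, $\eta-\eta(y_1)$ is negative on $(y_1,y_2)$ and positive outside $[y_1,y_2]$. Thus $(\kappa-\mu)(\eta-\eta(y_1))$ is nonpositive on $[0,\infty)$ and negative on $(y_1,y_2)$. Integrating it against $e_{x_2}$ and using (\ref{App_Zero}) gives
\[
\theta g(x_1)+(1-\theta)g(x_3)-\mu<0,
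\]
which implies (\ref{Eq_QC}).

\emph{2) $x_1=0$:} We may assume that $g(x_3)\ge g(x_2)$. Fix $x\in(0,x_2)$. Case 1 applied to $(x,x_2,x_3)$ gives $g(x)<g(x_2)$. Applied to $(x',x,x_2)$, it then gives $g(x')<g(x)$ for all $x'\in(0,x)$. Letting $x'\downarrow0$ yields $g(0)\le g(x)<g(x_2)$, as required.

\section{Proof of Theorem \ref{Thm_Structure}}\label{App_Structure}
We need the following lemma, which is used again in Appendix \ref{App_Thresholds}.

\begin{lemma}\label{Lem_Split}
If $\p$ is optimal and $p_i=p_j=x>0$ for some $i\neq j$, then $g(c)\le g(x)$ for all $c>x$.
\end{lemma}
\begin{IEEEproof}
Suppose that $g(c)>g(x)$ for some $c>x$. Let $\p^\delta$ be obtained from $\p$ by replacing $(p_i,p_j)$ with $(x+\delta,x-\delta)$. By joint continuity, for all small $\delta>0$ we have $0<x-\delta<x+\delta<c$ and
\[
g(c;\p^\delta)>g(x+\delta;\p^\delta).
\]
Proposition \ref{Prop_QC}, applied at $\p^\delta$, then forces $g(x+\delta;\p^\delta)>g(x-\delta;\p^\delta)$. By (\ref{Eq_Grad}), $dJ(\p^\delta)/d\delta>0$ for all small $\delta>0$. This contradicts the optimality of $\p$.
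\end{IEEEproof}

Let $\p$ be optimal. By (\ref{Eq_KKT}) and Proposition \ref{Prop_QC}, its positive entries take at most two distinct values. If they take one value, then (\ref{Eq_Structure}) holds with $b=0$. If they take two values $b<a$, then Proposition \ref{Prop_QC} gives $g(c)>\lambda=g(b)$ for every $c\in(b,a)$. By Lemma \ref{Lem_Split}, the value $b$ occurs only once. The theorem follows.

\section{Proof of Theorem \ref{Thm_Thresholds}}\label{App_Thresholds}
Let $\p$ be optimal. Put $V=\E[(1+S)k(S)]>0$, and define a probability measure on $(0,s_0)$ by
\[
\nu(ds)=V^{-1}(1+s)k(s)f(s)\,ds.
\]
We write $\E_\nu$ for expectation when $S$ has law $\nu$. Under $\nu$, the variable $\ln(1+S)$ has density $V^{-1}\varphi(u)w(LR-u)$. This is the first marginal of the probability measure with density proportional to $\prod_l\varphi(u_l)$ on the simplex $\{u_l\ge0,\ \sum_lu_l=LR\}$. That measure is invariant under permutations of the coordinates, so
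\begin{equation}\label{App_Mean}
\E_\nu[\ln(1+S)]=R.
\end{equation}

\emph{1) Low rates:} By (\ref{App_Mean}) and Jensen's inequality, which is strict because $\nu$ has a density,
\[
g(0)=\E[k(S)]=V\,\E_\nu\left[\frac1{1+S}\right]>Ve^{-R}.
\]
On the other hand, (\ref{Eq_Grad}) and (\ref{Eq_KKT}) give
\[
\lambda P=\sum_ip_i\,\E[G_ik(S)]=\E[Sk(S)]=V-g(0).
\]
Therefore $\lambda P<(e^R-1)g(0)$. If $R\le\ln(1+P)$, it follows that $g(0)>\lambda$, and (\ref{Eq_KKT}) shows that all $p_i$ are positive. If $p_i<p_j$ for some $i$ and $j$, then Proposition \ref{Prop_QC} gives
\[
\lambda=g(p_i)>\min\{g(0),g(p_j)\}=\lambda,
\]
which is impossible. Hence $\p=\uu_N$.

\emph{2) High rates:} Let $\p$ be as in (\ref{Eq_Structure}), with at least two positive entries. We first note that
\begin{equation}\label{App_Dec}
g(c)\le\lambda\qquad\text{for all }c>a.
\end{equation}
For $n\ge2$, this is Lemma \ref{Lem_Split}. For $n=1$, we have $b>0$ and $g(b)=g(a)=\lambda$, so it follows from Proposition \ref{Prop_QC}.

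For $x,c>0$, let $g_2(x,c)=\E[k(S+xE/m+cE'/m)]$. This function is continuous because $\kappa$ is bounded and continuous. For $x\ne c$, the convolution of $e_x$ and $e_c$ is $(ce_c-xe_x)/(c-x)$, and hence
\[
g_2(x,c)=\frac{cg(c)-xg(x)}{c-x}.
\]
Thus $g_2(a,b)=\lambda$ if $b>0$. By (\ref{App_Dec}), we also have $g_2(a,c)\le\lambda$ for $c>a$, and so $g_2(a,a)\le\lambda$.

As in (\ref{App_SB}), $\E[G_1G_jk(S)]=g_2(a,p_j)$ for each $j\neq1$ with $p_j>0$. Likewise, $\E[G_1^2k(S)]=(1+1/m)g_2(a,a)$. Summing with the weights $p_j$ gives
\begin{equation}\label{App_Second}
\E[SG_1k(S)]\le\left(P+\frac am\right)\lambda.
\end{equation}

Next, we claim that $\psi(s)=\E[G_1\mid S=s]/(1+s)$ is nondecreasing. Let $D=a(G_1+\cdots+G_n)/S$, so that
\[
\psi(s)=\frac{1}{na}\,\frac{s}{1+s}\,\E[D\mid S=s].
\]
If $b=0$, then $D=1$. If $b>0$, the conditional density of $D$ at $t\in(0,1)$ is proportional to
\[
t^{nm-1}(1-t)^{m-1}\exp\left(mst\left(\frac1b-\frac1a\right)\right).
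\]
The derivative of its mean with respect to $s$ is $m(1/b-1/a)$ times its variance, which is nonnegative. The claim follows.

Two nondecreasing functions of one random variable are nonnegatively correlated. Together with (\ref{App_Second}), this gives
\[
\E_\nu[S]\le\frac{\E_\nu[S\psi(S)]}{\E_\nu[\psi(S)]}=\frac{\E[SG_1k(S)]}{\E[G_1k(S)]}\le P+\frac am.
\]
By (\ref{App_Mean}) and the strict Jensen inequality, $R<\ln(1+\E_\nu[S])$. Since $a\le P/n$, we obtain (\ref{Eq_Upper}). For $R\ge\ln(1+P+P/m)$, an optimal allocation can therefore have only one positive entry, which equals $P$.

\section{Proof of Theorem \ref{Thm_FixedSNR}}\label{App_FixedSNR}
Let $\mathcal P=\{\p\ge\mathbf 0:\sum_ip_i=P\}$. The function $(1+s)\ln(1+s)$ is strictly convex, and distinct allocations give almost surely distinct values of $S$. Thus $\rho$ is strictly convex on $\mathcal P$. It is also continuous and symmetric. Since $\uu_{j+1}$ is an average of distinct permutations of $\uu_j$, we have $R_{j+1}<R_j$.

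Now let $\p$ have the form (\ref{Eq_Structure}) with $j<N$ entries equal to $a$. Then $\p$ is a convex combination of $\uu_j$ and $\uu_{j+1}$, while $\uu_{j+1}$ is an average of permutations of $\p$. Hence
\begin{equation}\label{App_Sandwich}
R_{j+1}\le\rho(\p)\le R_j.
\end{equation}

We first bound $J$ from above. Let $\Lambda_\p(\theta)=\ln\E[(1+S)^\theta]$. For $\p\in\mathcal P$, we have $\Lambda_\p(1)=\ln(1+P)$ and $\Lambda_\p'(1)=\rho(\p)$. By compactness, there is a constant $C>0$ such that $\Lambda_\p''(\theta)\le C$ and $|R-\rho(\p)|\le C$ for all $\p\in\mathcal P$ and $\theta\in[0,2]$. We apply the Chernoff bound $J(\p)\le\exp(L(\Lambda_\p(\theta)-\theta R))$ at $\theta=1+(R-\rho(\p))/C$. Taylor's theorem then gives
\begin{equation}\label{App_Chernoff}
J(\p)\le(1+P)^Le^{-LR}\exp\left(-\frac{L(R-\rho(\p))^2}{2C}\right).
\end{equation}

For a lower bound, choose $\p^*\in\mathcal P$ with $\rho(\p^*)=R$, which is possible by continuity. Tilt the law of each $S_l$ by the factor $(1+S_l)/(1+P)$, and denote the resulting expectation by $\tilde\E$. Under the tilted law, the variables $\ln(1+S_l)$ are i.i.d. with mean $R$ and finite positive variance. Let $Z=\sum_l\ln(1+S_l)-LR$. By the central limit theorem, the tilted probability of $\{0\le Z\le\sqrt L\}$ is at least some $c_0>0$ for all large $L$. Therefore
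\begin{equation}\label{App_Lower}
J(\p^*)=(1+P)^Le^{-LR}\,\tilde\E\big[e^{-Z}\mathbf 1\{Z\ge0\}\big]\ge c_0(1+P)^Le^{-LR}e^{-\sqrt L}.
\end{equation}

By (\ref{App_Chernoff}) and (\ref{App_Lower}), every optimal $\p$ satisfies $(R-\rho(\p))^2=O(L^{-1/2})$. For large $L$, this places $\rho(\p)$ strictly between $R_{n+1}$ and $R_n$. Theorem \ref{Thm_Structure} and (\ref{App_Sandwich}) then show that $\p$ has exactly $n$ entries equal to $a$ and that $b>0$. Finally, $R\neq R_j$ for every $j$, so the same two bounds give the exponential decay of $J(\uu_j)/J(\p^*)$.

\section{Proof of Theorem \ref{Thm_Level}}\label{App_Level}
For an allocation with $\sum_ip_i=P$, let
\[
v=\frac{\mathrm{Var}(S)}{P^2}=\frac1m\sum_i\left(\frac{p_i}P\right)^2\in\left[\frac1{mN},\frac1m\right].
\]
Every value in this interval is attained. All estimates below are uniform over such allocations as $L\to\infty$, and hence as $P\to0$.

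Let $U=\ln(1+S)$. We have $|U-S+S^2/2|\le S^3/3$ and $0\le S^2-U^2\le S^3$. Also, $\E[S^3]\le P^3\E[G_1^3]$ by convexity. It follows that
\[
\E[U]=\ln(1+P)-\frac{vP^2}2+O(P^3),\qquad \mathrm{Var}(U)=vP^2+O(P^3),
\]
and $\E|U-\E[U]|^3=O(P^3)$. The Berry--Esseen theorem \cite{Feller} bounds the error of the normal approximation by an absolute constant times $\E|U-\E[U]|^3/(\mathrm{Var}(U)^{3/2}\sqrt L)$, which is $O(L^{-1/2})$. With (\ref{Eq_Scaling}), we obtain
\[
1-J(\p)=\Phi\left(\frac{\sqrt L\,(R-\E[U])}{\sqrt{\mathrm{Var}(U)}}\right)+o(1)
=\Phi\left(\Phi^{-1}(\epsilon)\,\frac{\beta+v}{2\sqrt{\beta v}}\right)+o(1).
\]
Here $\Phi^{-1}(\epsilon)>0$, and $(\beta+v)/(2\sqrt{\beta v})\ge1$ with equality only at $v=\beta$. The value $\beta=3/(4m)$ is attainable because $N\ge2$, so the minimum outage probability tends to $\epsilon$. For $\uu_n$, we have $v=1/(mn)\ne\beta$, so the limit is strictly larger than $\epsilon$.

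\end{document}
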